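\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\mat}{{\rm mat}}
\newcommand{\grav}{{\rm grav}}
\newcommand{\free}{{\rm free}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ts}{\tilde s}
\newcommand{\ep}{\epsilon}
\newcommand{\jj}{\jmath_\epsilon}

\begin{document}

\title{\bf On the Formalism-Independence of Fayet-Iliopoulos Constraints
in Supergravity Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known restrictions on Fayet-Iliopoulos (FI) terms in supergravity were
derived within particular off-shell formalisms. We derive them from locality
and gauge invariance, for every classical coupling that can be expanded in the
fields and in $1/M_P$. No superspace or supercurrent multiplet is assumed,
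the number of derivatives is unrestricted, and the gauge transformations may
be non-linear. We prove that there are only two possibilities. Either the
photon eats a Goldstone boson at order $1/M_P$, or the rigid theory has a
continuous $R$-symmetry and the gravitino acquires charge $\xi/2M_P^2$.
In both cases, if the gauge group acts faithfully, a global symmetry survives
to all orders. For renormalizable theories we obtain a necessary and
sufficient condition on the superpotential for any such coupling to exist,
and we exhibit a three-field model that admits none.
\end{abstract}

\section{Introduction and overview}

A Fayet-Iliopoulos (FI) term $\xi D$~\cite{FI} may be added to any globally
supersymmetric theory with a $U(1)$ gauge factor. Making the supersymmetry
local is much harder. In Freedman's construction~\cite{Freedman} the
gravitino becomes charged, and the extension to matter requires an
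$R$-symmetry~\cite{BFNS,FGKV}. Komargodski and Seiberg~\cite{KS1} argued that
the resulting theory has an exact global symmetry, which quantum gravity is
expected to forbid. They assumed that the theory is built from the rigid
superfields, the supergravity multiplet and a chiral compensator. Their
all-orders argument uses the fact that the gauge symmetry then acts linearly.

Dienes and Thomas~\cite{DT} asked how much of this depends on the formalism.
They proved that the FI term makes no explicit contribution to the
supercurrent multiplet of the linear (new minimal) formalism, and they found
only local symmetries in that formalism. They left non-minimal formalisms
open.

Later work enlarged the list of formalisms. The gauge-invariant current
multiplets were analyzed in Refs.~\cite{Kuz,KS2,Butter,DS,ADH}. In particular,
Ref.~\cite{KS2} showed at linear order in $1/M_P$ that gauging the
$\cS$-multiplet brings in an extra chiral superfield, which makes the FI term
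field-dependent, as in string theory~\cite{DSW}. Several ways around the
standard conclusions were also found. FI terms quantized in Planck units need
no continuous global symmetry~\cite{Seiberg,Distler}. There are ``new'' FI
terms which leave the gravitino neutral~\cite{CFTV,Kuz2}. There are even
higher-order operators which break the global symmetry of Ref.~\cite{KS1}
while keeping a rigid limit~\cite{FKL}. One may therefore wonder whether a
construction not yet tried could couple an ordinary FI model to gravity with
no restrictions at all.

In this paper we show that no construction with a regular expansion can do so.
We treat a coupling to supergravity as an arbitrary local deformation of the
master equation~\cite{BH}. The value of the gravitino charge and the two
mechanisms that we find are those of the works just cited. What is new is the
proof that there are no others, together with the resulting existence
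criterion and a proof of the global symmetry which assumes nothing about the
form of the gauge transformations. Cohomological and on-shell methods have
been applied to supergravity before~\cite{Brandt,BE,BJT,GK,Trott}, but to our
knowledge these statements have not been obtained.

In Sect.~2, we give our definitions and state our results. In Sect.~3, we
determine the symmetries of the theory at $M_P=\infty$. In Sect.~4, we derive
the gravitino charge. In Sect.~5, we complete the proofs, give examples, and
explain how the constructions of Refs.~\cite{Seiberg,CFTV,FKL} fit in.
Sect.~6 contains a summary.

\section{FI terms and their coupling to gravity: Basic definitions}

We use the Majorana conventions of Ref.~\cite{FVP}, with
$P_L=\frac12(1+\gamma_*)$ and $\kappa=1/M_P$. Our analysis is classical.

\subsection{The rigid theory and its FI coefficient}

By a {\it rigid theory} we mean a theory with the following properties.
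\begin{itemize}
\item It contains the gauge fields of a compact connected group $G$ and
finitely many scalars, spin-$\frac12$ fields and massive vectors, in linear
representations of $G$.
\item Its Lagrangian is Poincar\'e invariant and gauge invariant. It is a
formal power series in the fields, with finitely many derivatives at each
order. It has no linear term, and its quadratic part consists of canonical
kinetic terms and mass terms. Scalars may be tachyonic, so the origin is
stationary but need not be stable.
\item It has a supersymmetry $\delta_\ep$ with gauge-covariant field
variations and a gauge-invariant supercurrent, normalized so that the action
varies by $-\int\partial_\mu\bar\ep\,\cS^\mu$ when $\ep$ depends on $x$.
The variations may be non-linear and inhomogeneous.
\end{itemize}

Such a theory need not have a $D$-field, so we define $\xi$ through the
current algebra. Fix a central generator $t$ of $G$. Take
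$A_\nu=\frac12x^\mu F_{\mu\nu}t$ with constant $F_{\mu\nu}$, and set the other
fields to zero. The part of $\delta_\ep\cS^\mu$ linear in $F$ is
\begin{equation}
 \delta_\ep\cS^\mu\big|_F
 =-\frac{i\xi}{4}\,\gamma^{\mu\nu\rho}F_{\nu\rho}\gamma_*\ep+\dots~,
\label{xi}
\end{equation}
where the dots denote the other three covariant structures
$F^{\mu\nu}\gamma_\nu\ep$, $iF^{\mu\nu}\gamma_\nu\gamma_*\ep$ and
$\gamma^{\mu\nu\rho}F_{\nu\rho}\ep$. This defines $\xi$. The displayed term is
the string current of Refs.~\cite{KS2,DS}. Gauge-invariant improvements do not
affect it, since gauge-invariant functions are constant on this background.

For a standard gauge theory with ${\cal L}\supset\frac12D^2+\xi D$, we have
\begin{equation}
 \delta_\ep\lambda=\Big(\tfrac14\gamma^{\nu\rho}F_{\nu\rho}
      +\tfrac i2\gamma_*D\Big)\ep~,\qquad
 \cS^\mu=\tfrac14\gamma^{\nu\rho}F_{\nu\rho}\gamma^\mu\lambda
      +\tfrac i2D\gamma^\mu\gamma_*\lambda+\dots~.
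\end{equation}
The omitted chiral-multiplet terms do not contribute to Eq.~(\ref{xi}).
Using $\{\gamma^\mu,\gamma^{\nu\rho}\}=2\gamma^{\mu\nu\rho}$ and $D=-\xi$, we
obtain Eq.~(\ref{xi}) with the usual FI coefficient.

\subsection{Couplings to supergravity: General outline}

We use the antifield formalism, reviewed in Ref.~\cite{BBH}. The
{\it variables} are the fields, the ghosts, their antifields (marked by a
star), and all their derivatives. The {\it degree} of a monomial is the number
of variables in it. A {\it functional} is the integral of a formal series in
the variables, with no explicit $x$-dependence and finitely many terms of each
degree. Constants are dropped. A functional $B$ defines the derivation
$\hat B=(B,\cdot\,)$, and antibrackets become graded commutators.

At $\kappa=0$ the master action is $S_0=S_\mat+S_\grav$. Here $S_\mat$
describes the rigid theory, with ghost $c$. We call all of its variables
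{\it matter} variables, including the gauge fields. The action $S_\grav$
describes a free graviton and a free gravitino, the latter with Lagrangian
$-\frac12\bar\psi_\mu\gamma^{\mu\nu\rho}\partial_\nu\psi_\rho$.
With $s_0=\hat S_0$,
\begin{equation}
 s_0A_\mu=\partial_\mu c+[A_\mu,c]~,\qquad
 s_0h_{\mu\nu}=2\partial_{(\mu}\zeta_{\nu)}~,\qquad
 s_0\psi_\mu=\partial_\mu\vartheta~.
\end{equation}
We write $B\simeq B'$ if $B-B'$ is $s_0$-exact.

A {\it symmetry} of a master action $S$ is a functional $Z$ of ghost number
$-1$ with $(S,Z)=0$. It is {\it trivial} if $Z=(S,\Lambda)$, which means that
it is a gauge transformation, possibly field-dependent, up to terms vanishing
on shell.

Let $C$ and $E_\ep$ be the functionals, linear in $c^*$ and $\vartheta^*$,
which generate constant shifts of the ghosts. Their derivations are odd, and we
denote them by $\iota$ and $\jj$:
\begin{equation}
 \iota c=t~,\qquad \jj\vartheta=\ep~.
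\end{equation}
They annihilate all other variables. Thus $(S,C)$ and $(S,E_\ep)$ generate the
gauge transformations with constant parameters $t$ and $\ep$. In particular,
\begin{equation}
 N\equiv(S_0,C)
\end{equation}
generates the $U(1)$ rotation with the charges of the rigid theory.

A {\it coupling to supergravity} is a Lorentz-invariant formal series
\begin{equation}
 S=S_0+\kappa S_1+\kappa^2S_2+\dots~,\qquad (S,S)=0~,
\label{master}
\end{equation}
which gauges the supertranslations of $S_0$. By this we mean that at order
$\kappa$, up to trivial symmetries, a constant $\zeta^\mu$ generates a
translation and
\begin{equation}
 (S_1,E_\ep)\simeq Q_\ep\equiv Q^\mat_\ep+Q^\grav_\ep~.
\label{gauging}
\end{equation}
Here $Q^\mat_\ep$ generates $\delta_\ep$. The functional $Q^\grav_\ep$
generates the usual linear supersymmetry of $(h_{\mu\nu},\psi_\mu)$, together
with a possible shift $\delta\psi_\mu=m\gamma_\mu\ep$, where
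$m=m_1+im_2\gamma_*$. This shift allows for a gravitino mass of order $\kappa$.
We write $s=\hat S=\sum_n\kappa^ns_n$.

Nothing else is assumed. The $S_n$ may contain tadpoles, a cosmological
constant, Chern-Simons terms and higher derivatives, and the gauge algebra may
be open. Canonical transformations equal to the identity at $\kappa=0$ change
$S_1$ by an exact term, so they preserve the definition.

An off-shell formulation is brought to this form by eliminating its auxiliary
fields and fixing its algebraic gauge symmetries, order by order in
$\kappa$. A two-form which enters through its field strength, as in the
linear formalism, is dualized first~\cite{FGKV}. Extra propagating multiplets,
such as that of Ref.~\cite{KS2}, are counted as free fields of the rigid
theory.

\subsection{Statement of results}

\noindent{\bf Result I.} {\it Consider any coupling to supergravity of a rigid
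theory with $\xi\ne0$. After a local canonical transformation equal to the
identity at $\kappa=0$, we have $(S,N)=0$, and one of the following holds.}
\begin{itemize}
\item[(A)] {\it There is a functional $C'=C+O(\kappa)$ such that the constant
gauge transformation takes the form
\begin{equation}
 (S,C')=N+\kappa M+\tfrac12\kappa^2\xi\,R~,
\label{main}
\end{equation}
where $M$ and $R$ are separately symmetries of $S$. The generator $M$ acts only
on matter. At $\kappa=0$, up to trivial symmetries, $R$ rotates the gravitino
by $\delta\psi_\mu=i\gamma_*\psi_\mu$ and acts on matter as an $R$-symmetry of
the rigid theory. The gravitino therefore has charge $\xi/2M_P^2$ at leading
order. Moreover, $m=0$.}
\item[(B)] {\it The constant gauge transformation shifts a scalar at order
$\kappa$. This scalar is the Goldstone boson of a spontaneously broken symmetry
of the rigid theory which commutes with supersymmetry, up to trivial
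symmetries.}
\end{itemize}
{\it In both cases, if no non-zero generator of $G$ acts trivially on all
fields, then $N$ is a true global symmetry of $S$: no multiple $\kappa^nN$ is
trivial.}

\medskip
\noindent{\bf Result II.} {\it Consider a renormalizable supersymmetric gauge
theory with chiral scalars $\phi^i$, superpotential $W$ and a non-zero FI term,
whose scalar potential is stationary at $\phi=0$. It admits a coupling to
supergravity if and only if there are a real number $q$ and a $G$-invariant
vector field $v=(k+a\phi)^i\partial_i$, with $a^\dagger=-a$, such that}
\begin{equation}
 vW=2iqW+{\rm const}~,\qquad (q,k)\neq(0,0)~.
\label{criterion}
\end{equation}

\section{Symmetries of the decoupled theory}

A general coupling can add an arbitrary symmetry of $S_0$ to the gauge
generator. We therefore need to control these symmetries, including those
which are non-linear and contain derivatives.

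\subsection{Free fields: Proof of the non-existence of non-linear symmetries}

Let $s_\free$ be the differential of the quadratic part of $S_0$. It preserves
the degree. By a {\it rotation} we mean the generator of a Lorentz-invariant,
derivative-free, orthogonal or unitary transformation of the variables which
preserves the free action. We shall prove the following.
\begin{itemize}
\item[(F1)] In degree $n\ge3$, the cohomology of $s_\free$ on functionals
vanishes at every negative ghost number.
\item[(F2)] In degree two, it vanishes at ghost numbers $g\le-2$.
\item[(F3)] In degree two, every Lorentz-invariant class with $g=-1$ contains a
rotation.
\end{itemize}
Statements of the type (F2) are standard~\cite{BBH}, and the symmetries of a
single massless field were classified in Ref.~\cite{PA}. We need arbitrary
collections of fields, and give a uniform proof.

Replace derivatives by a complex momentum $p$. The variables then form a finite
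complex $\cK(p)$ of free $\mathbb C[p]$-modules. At a given $p$, its cohomology
has three possible forms. For $p\neq0$ off every mass shell it vanishes, since
all solutions are pure gauge. For $p\ne0$ on a mass shell it lies at $g=-1,0$,
since no gauge parameter with $p\neq0$ acts trivially. For $p=0$ it lies at
$g\ge-2$. The functionals of degree $n$ are the graded-symmetric part, hence a
direct summand, of
\begin{equation}
 \cK_n=\cK(p_1)\otimes\dots\otimes\cK(p_n)\big|_{p_1+\dots+p_n=0}~.
\end{equation}
This is a complex of free modules over a polynomial ring in $4(n-1)$ variables.

We use the acyclicity lemma of Peskine and Szpiro~\cite{PS}. It states that if
$0\to L_\ell\to\dots\to L_0$ is a complex of finite free modules over a
Noetherian local ring of depth at least $\ell$, and if $H_i$ has finite length
for all $i>0$, then $H_i=0$ for all $i>0$. It implies the following test.
\begin{quote}
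{\it Suppose that, at a generic point of each irreducible subvariety of
momentum space, the cohomology vanishes for $g<g_0-h$, where $h$ is the
codimension. Then $H^g(\cK_n)=0$ for $g<g_0$.}
\end{quote}
Indeed, suppose otherwise, and localize at a minimal prime of the support of
$\bigoplus_{g<g_0}H^g$. These modules now have finite length, and the ring has
depth $h$. After contractible summands are removed, the complex starts at
ghost number $g_0-h$ or higher. The lemma then gives a contradiction.

Consider a subvariety on which exactly $r$ momenta vanish identically, and put
$l=n-r$. By the K\"unneth formula, the cohomology at its generic point vanishes
unless the other $l$ momenta are on shell, and it then lies at $g\ge-(n+r)$.
To prove (F1) we must show that $h\ge n+r$.
\begin{itemize}
\item If $l=0$, then $h=4(n-1)\ge2n$. The case $l=1$ cannot occur.
\item If $l=2$, then $h\ge4r+1\ge n+r$, because $r\ge1$.
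\item If $l\ge3$, choose $l-2$ on-shell momenta, with sum $P$. For $P\ne0$, the
next momentum lies on a hyperplane section of its irreducible mass shell, so
the total dimension is at most $3(l-2)+2$. For $P=0$, it is at most
$3(l-3)+3$. Hence $h\ge4(n-1)-(3l-4)=n+3r$.
\end{itemize}
This proves (F1). For $n=2$, the cohomology lies at $g\ge-4$ at the origin,
where $h=4$, and at $g\ge-2$ elsewhere on a mass shell, where $h\ge1$. The test
with $g_0=-1$ gives (F2).

For (F3), note that $H^{-1}(\cK_2)$ is a submodule of
$\cK_2^{-1}/s_\free\cK_2^{-2}$. By (F2), this quotient has the free resolution
$0\to\cK_2^{-4}\to\dots\to\cK_2^{-1}$. Its projective dimension is at most three
at the origin and at most one elsewhere. By the Auslander-Buchsbaum formula, its
associated primes have codimension at most one. A class therefore vanishes if it
vanishes at the generic points of the mass shells. There we may pass to
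light-cone gauge, where each physical polarization has kinetic operator
$p^2+({\rm mass})^2$. Thus a class is determined by its action on on-shell
polarizations.

On shell and up to gauge transformations, a local Lorentz-covariant linear
variation mixes only fields of equal spin and mass. It does so through a
constant real matrix, to which $i\gamma_*$ times a real matrix may be added for
massless fermions. Duality rotations of $A_\mu$ or $h_{\mu\nu}$ do not arise,
since an $\varepsilon$-tensor cannot be saturated with one momentum and two
polarization vectors. Invariance of the kinetic terms makes the matrix
anti-Hermitian. It is therefore induced by a rotation, which proves (F3).

\subsection{The interacting theory}

The difference $s_0-s_\free$ raises the degree. The lowest-degree term of an
$s_0$-cocycle is thus an $s_\free$-cocycle. If this term equals
$s_\free\Omega$, we subtract $s_0\Omega$ and repeat. From (F1) and (F2) we find:
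\begin{itemize}
\item[(F4)] An $s_0$-cocycle is exact if it has $g=-1$ and starts in degree
three or higher, or has $g=-2$ and starts in degree two or higher, or has
$g=-3$.
\end{itemize}
For $g=-3$ we used the fact that no variable has ghost number below $-2$.
All primitives may be chosen Lorentz covariant, by complete reducibility.

Next, $s_0$ preserves the number of gravitational variables in a monomial. Let
$Z$ be a Lorentz-invariant symmetry of $S_0$, and consider the part of $Z$ which
contains such variables. In degree one it is a multiple of
$H\equiv\int\eta_{\mu\nu}h^{*\mu\nu}$. By (F3), in degree two it is equivalent
to a multiple of the chiral rotation $\Theta$, with
$\hat\Theta\psi_\mu=i\gamma_*\psi_\mu$ and
$\hat\Theta\vartheta=i\gamma_*\vartheta$. Both $H$ and $\Theta$ are symmetries
of $S_0$. By (F4), therefore,
\begin{equation}
 Z\simeq Z^\mat+q(Z)\,\Theta+w(Z)\,H~,
\label{decomp}
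\end{equation}
where $Z^\mat$ is a symmetry of $S_\mat$. The degree-one part of $Z^\mat$
shifts the scalars by a constant, which we call $k(Z)$. Writing $|_0$ for the
term of degree zero, we have
\begin{equation}
 (\jj\hat Z\vartheta)\big|_0=iq(Z)\gamma_*\ep~.
\label{qdef}
\end{equation}
The quantities $k$, $w$ and $q$ depend only on the class of $Z$. For $k$ and
$w$, this holds because $s_\free$ maps $c^*$, $\zeta^*$ and $\vartheta^*$ to
total derivatives. For $q$, it holds because $s_0\vartheta=0$, $\jj$
anticommutes with $s_0$, and the image of $s_0$ has no term of degree zero.

We now show that $q$ is an $R$-charge whenever the symmetry extends to the
coupled theory.
\begin{itemize}
\item[(F5)] Let $Z=Z_0+O(\kappa)$ be a Lorentz-invariant symmetry of a
coupling $S$, and let $q=q(Z_0)$. Then
\begin{equation}
 (Z_0^\mat,Q^\mat_\ep)\simeq-Q^\mat_{iq\gamma_*\ep}~,\qquad qm=0~.
\label{Rsym}
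\end{equation}
\end{itemize}
By Eq.~(\ref{qdef}), the cocycle $(Z_0,E_\ep)+E_{iq\gamma_*\ep}$ has no term of
degree one. By (F4) it equals $(S_0,\Omega)$ for some $\Omega$. Hence
\begin{equation}
 (Z,E_\ep)+E_{iq\gamma_*\ep}-(S,\Omega)=\kappa\Lambda
\end{equation}
for some series $\Lambda$. Take the bracket with $S$, divide by $\kappa$, and
set $\kappa=0$. Using Eq.~(\ref{gauging}), we obtain
$(Z_0,Q_\ep)\simeq-Q_{iq\gamma_*\ep}$. Its matter part is the first relation in
Eq.~(\ref{Rsym}). Next compare the constant shifts of $\psi_\mu$ on the two
sides. The term $H$ does not contribute, since $Q^\grav_\ep$ contains $h$ only
through derivatives. We find
$iqm\gamma_\mu\gamma_*\ep=-iqm\gamma_\mu\gamma_*\ep$, so $qm=0$.

\subsection{A normal form}

Call a generator $L$ {\it compact} if it is the image of a rotation under a
canonical transformation generated by functionals of degree three or higher.
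A rotation is diagonalizable on the functionals of each degree. Hence, for
compact $L$, the space of functionals splits as
$\ker\hat L\oplus{\rm im}\,\hat L$, with $\hat L$ invertible on the second
summand. Bracketing with an element of $\ker\hat L$ preserves this splitting.
\begin{itemize}
\item[(F6)] Let $Y=L+O(\kappa)$ be a symmetry of $S$, with $L$ compact. After a
canonical transformation equal to the identity at $\kappa=0$, we have
$(L,Y)=(L,S)=0$. If a rotation leaves $S$, $Y$ and $L$ invariant, the
transformation can be chosen to preserve it.
\end{itemize}

The first step is the Poincar\'e-Dulac construction. The transformation
$\exp(\kappa^n\hat B)$, with $B$ of ghost number $-1$, changes $Y_n$ by
$-(L,B)$ and leaves lower orders alone. There is a unique
$B\in{\rm im}\,\hat L$ which removes the component of $Y_n$ in
${\rm im}\,\hat L$. Doing this for $n=1,2,\dots$ gives $(L,Y)=0$, and the
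uniqueness of $B$ gives the last claim.

The second step is essentially the argument of Ref.~\cite{KS1}. Let $S'$ be the
component of $S$ in ${\rm im}\,\hat L$. Then $(Y,S')=0$. The lowest-order term
of $S'$ thus lies in both $\ker\hat L$ and ${\rm im}\,\hat L$, so $S'=0$.
This proves (F6).

The same proof works with the degree in place of the order in $\kappa$. This
has the following consequence.
\begin{itemize}
\item[(F7)] Every Lorentz-invariant symmetry of $S_\mat$ with $k=0$ is
equivalent to a compact symmetry $M$ of $S_\mat$. If the original symmetry is
$N$-invariant, $M$ may be chosen $N$-invariant.
\end{itemize}
Indeed, by (F3) the symmetry is equivalent to some $Y=L+\dots$, where $L$ is a
rotation and the other terms have degree three or higher. In the normal-form
variables, $L$ is itself a symmetry. Let $M$ be this symmetry expressed in the
original variables. Then $Y-M$ is a cocycle starting in degree three or higher,
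and is exact by (F4). The $N$-invariance is maintained by averaging each choice
over the torus generated by $N$.

\section{Deriving the gravitino charge}

In this section we prove the following statement.
\begin{quote}
{\it Let $S$ be a coupling with $(S,N)=0$. Suppose that
\begin{equation}
 (S,C')=N+\kappa M+\kappa^2Z~,
\label{ansatz}
\end{equation}
where $C'=C+O(\kappa)$ is Lorentz invariant, $M$ is independent of $\kappa$,
and $Z=Z_0+O(\kappa)$. Then $q(M)=0$. If $M$ contains only matter variables and
$k(M)=0$, then}
\begin{equation}
 q(Z_0)=\xi/2~.
\label{charge}
\end{equation}
\end{quote}

The idea is simple. With minimal couplings, the gravitino equation is
$\gamma^{\mu\nu\rho}{\cal D}_\nu\psi_\rho=\kappa\cS^\mu$. Its supersymmetry
variation contains $[{\cal D}_\nu,{\cal D}_\rho]\ep$ on the left and
Eq.~(\ref{xi}) on the right, and matching the terms linear in $F$ fixes the
charge. Our task is to show that no other interaction can contribute.

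\subsection{The coupling at first order}

We first exclude a mixing between the photon and the graviton. The degree-two
part of $(S_0,S_1)=0$ says that the terms of $S_1$ bilinear in a gravitational
variable and a matter variable form an $s_\free$-cocycle. Tadpoles do not
interfere, because the cubic part of $S_0$ contains only matter. The
photon-graviton terms with the fewest derivatives are
\begin{equation}
 \int\Big(b_1A_\mu\partial_\nu h^{\mu\nu}+b_2A^\mu\partial_\mu h^\nu{}_\nu
   +b_3\,h^{*\mu}{}_\mu\,c+b_4A^{*\mu}\zeta_\mu\Big)~.
\end{equation}
The trace of the linearized Einstein equation is a non-zero multiple of
$\partial_\mu\partial_\nu h^{\mu\nu}-\Box h^\nu{}_\nu$. Cancelling the
two-derivative terms containing $c$ therefore makes $b_1=-b_2$ a non-zero
multiple of $b_3$. The terms containing $\zeta$ then give $b_4=\pm b_1$.
But a constant $\zeta$ generates a translation, which has no degree-one part.
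Thus $b_4=0$, and so
\begin{equation}
 b_3=0~.
\label{nomix}
\end{equation}
In other words, $s_1h_{\mu\nu}$ contains no term $\eta_{\mu\nu}c$.

We now pass from functionals to differential forms. We take $dx^\mu$ to
anticommute with all odd objects, and set $\ts=s+d$ and $\ts_0=s_0+d$. The
{\it total degree} is the form degree plus the ghost number. We need the
standard descent isomorphism~\cite{BBH}: on forms without a constant term,
integrating the four-form component identifies the $\ts_0$-cohomology in total
degree $g+4$ with the $s_0$-cohomology of functionals at ghost number $g$.

Define $\vol_\mu$ by $dx^\nu\,\vol_\mu=\delta^\nu_\mu\,\vol$, and define a
constant matrix-valued one-form $\Gamma$ by
\begin{equation}
 \Gamma\,dx^\nu dx^\rho=\vol_\mu\,\gamma^{\mu\nu\rho}~.
\label{Gamma}
\end{equation}
Normalize the antifields so that $s\psi^{*\mu}=\delta S/\delta\bar\psi_\mu$ and
$s_0\vartheta^*=-\partial_\mu\psi^{*\mu}$. For a constant anticommuting spinor
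$\eta$, let
\begin{equation}
 \cP=\bar\eta\,\big[\Gamma(\vartheta+dx^\mu\psi_\mu)+\vol_\mu\psi^{*\mu}
      +\vol\,\vartheta^*\big]~.
\end{equation}
This has total degree two. Since
$\ts_0(\vartheta+dx^\mu\psi_\mu)=dx^\nu dx^\rho\partial_\nu\psi_\rho$ and
$s_0\psi^{*\mu}=-\gamma^{\mu\nu\rho}\partial_\nu\psi_\rho$, we have
$\ts_0\cP=0$. The four-form component of $\cP$ integrates to $\pm E_\eta$.
Covariant forms linear in $\eta$ have no constant term, so the descent
isomorphism applies to them.

It follows that $s_1\cP$ is an $\ts_0$-cocycle whose class is fixed by
Eq.~(\ref{gauging}). We choose a representative $\cJ=\cJ^\mat+\cJ^\grav$ as
follows.
\begin{itemize}
\item The Noether vertex $\int\bar\psi_\mu\cS^\mu$, together with the antifield
terms which generate $\delta_\vartheta$, is an $s_0$-cocycle whose bracket with
$E_\eta$ is $Q^\mat_\eta$. Its action on $\cP$ gives
\begin{equation}
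 \cJ^\mat=\bar\eta\,\vol_\mu\cS^\mu+(\mbox{four-form linear in matter antifields})~,
\end{equation}
which contains no ghosts.
\item Descent from $Q^\grav_\eta$ gives $\cJ^\grav$, which contains only
gravitational variables. One part is linear in the gravitino variables and is
proportional to $m$. The other is bilinear, with one graviton variable and one
gravitino variable.
\end{itemize}
Thus $\iota\cJ=0$. Since $\cJ$ has total degree three, its one-form component
has ghost number two, so {\it the one-form component of $\cJ$ is bilinear in
$\zeta$ and $\vartheta$ and their derivatives}.

There is now a form $\cP_1$ with $s_1\cP+\ts_0\cP_1=\cJ$. By averaging, we may
take it to be $N$-invariant. Put $\cP'=\cP+\kappa\cP_1$. Then
\begin{equation}
 \ts\,\cP'=\kappa\cJ+\kappa^2\cJ_2+\dots~,\qquad s_1\cJ+\ts_0\cJ_2=0~,
\label{second}
\end{equation}
where the second equation follows from $\ts^2=0$. All the unknown interactions
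are contained in $\cP_1$ and $\cJ_2$.

\subsection{A constant electromagnetic background}

For a form $\omega$, define $\langle\omega\rangle$ by keeping only the terms of
degree one and substituting
\begin{equation}
 \partial_\mu A_\nu\to\tfrac12F_{\mu\nu}\,t~,\qquad
 \partial_\mu c\to\tfrac12F_{\mu\nu}dx^\nu\,t~,
\end{equation}
with all other variables set to zero. Let $F=\frac12F_{\mu\nu}dx^\mu dx^\nu$.
Then $\langle\ts_0c\rangle=Ft$, while $\langle\ts_0u\rangle=0$ for every other
variable $u$. For example, the two terms in
$\partial_\mu c+dx^\nu\partial_\nu A_\mu$ cancel. Since $\ts_0$ does not lower
the degree,
\begin{equation}
 \langle\ts_0\omega\rangle=F\,(\iota\omega)\big|_0
\label{eval}
\end{equation}
for every $\omega$. We also define
\begin{equation}
 \pi(\omega)=(\jj\omega)\big|_0~,\qquad\mbox{so that}\qquad
 \pi(\ts_0\omega)=0~.
\end{equation}
Now apply $\jj$ to the second equation in (\ref{second}) and use
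Eq.~(\ref{eval}). Since $\jj$ anticommutes with $\ts_0$ and $\iota$, we find
\begin{equation}
 \langle\jj s_1\cJ\rangle=-F\,\pi(\iota\cJ_2)~.
\label{key1}
\end{equation}

We can also compute the left side directly. By Eq.~(\ref{gauging}),
$\{s_1,\jj\}=\hat Q_\ep+\{\ts_0,\hat\Omega\}$ for some functional $\Omega$ of
ghost number $-2$. As $\ts_0\cJ=0$,
\begin{equation}
 \jj s_1\cJ=\hat Q_\ep\cJ+\ts_0\hat\Omega\cJ-s_1\jj\cJ~.
\end{equation}
We consider the three terms in turn.
\begin{itemize}
\item The form $\hat Q_\ep\cJ^\grav$ contains no matter variables. The four-form
part of $\hat Q_\ep\cJ^\mat$ has negative ghost number, so it contains
antifields. Hence
$\langle\hat Q_\ep\cJ\rangle=\bar\eta\,\vol_\mu\,\delta_\ep\cS^\mu|_F$.
\item By Eq.~(\ref{eval}), the second term gives $F(\iota\hat\Omega\cJ)|_0$.
The last factor is a constant one-form, so it must come from the one-form
component of $\cJ$. That component contains two gravitational ghosts. The
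derivation $\hat\Omega$ can remove at most one, and $\iota$ removes neither.
The contribution vanishes.
\item The form $\jj\cJ$ is a constant plus terms linear in $\zeta$, $h$, $h^*$,
$\zeta^*$ and their derivatives. By ghost number, $s_1\zeta$ and $s_1\zeta^*$
contain no degree-one terms in $A$ or $c$. By Lorentz invariance and
Eq.~(\ref{nomix}), such terms in $s_1h_{\mu\nu}$ have at least two derivatives
on $c$. Those in $s_1h^*_{\mu\nu}$ are $\partial_{(\mu}A_{\nu)}$,
$\eta_{\mu\nu}\partial^\rho A_\rho$, and terms with at least three derivatives.
All of these, and all their derivatives, are annihilated by $\langle\cdot\rangle$.
\end{itemize}
Eq.~(\ref{key1}) therefore becomes
\begin{equation}
 \bar\eta\,\vol_\mu\,\delta_\ep\cS^\mu\big|_F=-F\,\pi(\iota\cJ_2)~.
\label{key2}
\end{equation}

\subsection{The coupling at second order}

It remains to relate $\pi(\iota\cJ_2)$ to the charge. By Eq.~(\ref{qdef}), any
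Lorentz-invariant symmetry $B$ of $S_0$ satisfies
\begin{equation}
 \pi(\hat B\cP)=iq(B)\,\bar\eta\,\Gamma\gamma_*\ep~.
\label{piq}
\end{equation}
In Eq.~(\ref{ansatz}), $M+\kappa Z$ is a symmetry of $S$, so $M$ is a symmetry
of $S_0$. In our application $Z_0$ is one as well. In general, $q(Z_0)$ may be
read as the coefficient of $i\gamma_*\ep$ in Eq.~(\ref{qdef}).

Write $\hat C'=\iota+\kappa\iota_1+\dots$. Since $\iota\cP=0$, we may expand
$\hat C'\cP'=\kappa U_1+\kappa^2U_2+\dots$. Eq.~(\ref{ansatz}) says that
$\{\ts,\hat C'\}=\hat N+\kappa\hat M+\kappa^2\hat Z$. We apply this to $\cP'$,
using $\hat N\cP'=0$, $\iota\cJ=0$ and Eq.~(\ref{second}). At orders $\kappa$
and $\kappa^2$ we obtain
\begin{align}
 \hat M\cP&=\ts_0U_1~,\label{o1}\\
 \hat Z_0\cP+\hat M\cP_1&=\iota\cJ_2+\iota_1\cJ+\ts_0U_2+s_1U_1~.\label{o2}
\end{align}
Applying $\pi$ to Eq.~(\ref{o1}) gives $q(M)=0$.

Now suppose that $M$ contains only matter variables and that $k(M)=0$. Besides
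$\ts_0U_2$, three terms in Eq.~(\ref{o2}) are annihilated by $\pi$.
\begin{itemize}
\item Every term in $\hat M\cP_1$ contains a matter variable, because $k(M)=0$.
\item Only the one-form component of $\cJ$ can contribute to
$\pi(\iota_1\cJ)$. A contribution would require a constant term in
$\iota_1\zeta_\mu$ or $\iota_1\vartheta$, which Lorentz invariance forbids.
\item Since $\hat M\cP=0$, the form $U_1$ is an $\ts_0$-cocycle of total degree
one. By (F4) with $g=-3$, it equals $\ts_0U_0$ for some $U_0$. Hence
$s_1U_1=-\ts_0s_1U_0$.
\end{itemize}
Thus $\pi(\iota\cJ_2)=\pi(\hat Z_0\cP)$. Combining Eqs.~(\ref{Gamma}),
(\ref{key2}) and (\ref{piq}), we arrive at
\begin{equation}
 \delta_\ep\cS^\mu\big|_F
 =-\frac i2\,q(Z_0)\,\gamma^{\mu\nu\rho}F_{\nu\rho}\gamma_*\ep~.
\end{equation}
(If $Z_0$ is not a symmetry, Lorentz invariance allows one further term,
proportional to $\gamma^{\mu\nu\rho}F_{\nu\rho}\ep$, which does not affect
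$\xi$.) Comparison with Eq.~(\ref{xi}) proves Eq.~(\ref{charge}).

\section{The symmetry structure of a general coupling}

\subsection{General theories: Proof of Result I}

The functional $(S,C)=N+O(\kappa)$ is a symmetry of $S$, and $N$ is a rotation.
By (F6), we may choose variables in which $(S,N)=0$. Let $C$ now generate the
shift of the ghost in these new variables. Then
\begin{equation}
 (S,C)=N+\kappa Y~,\qquad (S,Y)=(N,Y)=0~.
\label{Y}
\end{equation}
The leading term $Y_0=(S_1,C)$ is a symmetry of $S_0$. We have $w(Y_0)=0$ by
Eq.~(\ref{nomix}), and $q(Y_0)=0$ by Sect.~4. Hence $Y_0\simeq Y_0^\mat$.

Suppose first that $k(Y_0)\neq0$. The gauge transformation then shifts the
scalars by $\kappa\,k(Y_0)$. The symmetry $Y_0^\mat$ is spontaneously broken, and
it commutes with supersymmetry by (F5). This is case~(B).

Suppose instead that $k(Y_0)=0$. By (F7), $Y_0=M+(S_0,\Lambda)$, where $M$ is a
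compact symmetry of $S_\mat$ and both $M$ and $\Lambda$ are $N$-invariant.
Therefore
\begin{equation}
 (S,C-\kappa\Lambda)=N+\kappa Y'~,\qquad Y'=M+O(\kappa)~,\qquad (S,Y')=0~.
\end{equation}
Apply (F6) to $Y'$, preserving $N$. In the new variables $(S,M)=0$, so
$Z=(Y'-M)/\kappa$ is a symmetry of $S$. Eq.~(\ref{ansatz}) now holds, with $C'$
the transform of $C-\kappa\Lambda$. By Eq.~(\ref{charge}), the symmetry
$R=2Z/\xi$ has $q(R_0)=1$. By (F5), $R_0^\mat$ is an $R$-symmetry and $m=0$.
This is case~(A).

Finally, assume that no non-zero generator of $G$ acts trivially. We claim that
every Lorentz-invariant $s_0$-cocycle with $g=-2$ is exact. Its degree-one part
generates a shift of $c$ by some Lie algebra element $u$. The cocycle condition
in degree two says that the rotation by $u$ is $s_\free$-exact. That rotation
then acts trivially on all polarizations, so $u=0$. The claim follows from (F4).

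Consequently, if a Lorentz-invariant symmetry $\kappa B$ of $S$ is trivial, so
is $B$. Indeed, if $\kappa B=(S,\Lambda)$, then $\Lambda_0$ is an $s_0$-cocycle
and hence equals $(S_0,\Omega)$. We then have
$B=\big(S,[\Lambda-(S,\Omega)]/\kappa\big)$.

Now suppose that $\kappa^nN$ is trivial. By Eq.~(\ref{Y}), so is
$\kappa^{n+1}Y$, and hence so is $Y$. Then $Y_0\simeq0$, and we are in case~(A)
with the choice $M=0$. By Eq.~(\ref{main}), $\kappa^{n+2}R$ is trivial, and
hence so is $R$. This contradicts $q(R_0)=1$, and Result~I is proved.

\subsection{Renormalizable theories: Proof of Result II}

We begin with necessity. By Result~I, the rigid theory has a Lorentz-invariant
symmetry $Z$ such that
\begin{equation}
 \Delta\equiv(Z,Q^\mat_\ep)+Q^\mat_{iq\gamma_*\ep}=(S_\mat,\Lambda)~,
\label{Delta}
\end{equation}
with $q\ne0$ or $k(Z)\ne0$. This symmetry may be non-linear and contain
derivatives. We shall reduce it to an affine one.

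Assign canonical dimensions to the fields, dimension zero to $c$, and dimension
$4-d$ to the antifield of a variable of dimension $d$. Let the {\it weight} of a
term be its dimension minus four. Weights add under the antibracket. All terms
of $S_\mat$ have weight at most zero, and those of $Q^\mat_\ep$ have weight at
most $\frac12$.

Suppose that $Z$ has terms of positive weight. Take those of lowest degree, and
among them those of highest weight. They form a cocycle of the massless free
theory. Their degree is at least two, since a scalar shift has weight $-1$.
Rotations have weight zero, so by (F1) and (F3) this cocycle has a primitive
$\Omega$ of the same degree and weight. Subtracting $(S_\mat,\Omega)$ removes it,
at the cost of terms of lower weight or higher degree. Each degree is cleared in
finitely many steps. We may thus assume that $Z$ has weight at most zero, which
makes it affine and derivative-free. We may also average it over $G$, since the
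generators of $G$ are trivial symmetries and so act trivially on cohomology.

Now $\Delta$ has weight at most $\frac12$. The functional $\Lambda$ is a spinor
of ghost number $-2$, so it has no degree-one term. The same procedure, using
(F1) and (F2), removes from $\Lambda$ all terms of weight greater than
$\frac12$. Nothing then remains: a spinor of ghost number $-2$ built from matter
variables has weight at least $\frac32$. Therefore $\Delta=0$.

Write $\hat Z\phi=k+a\phi+b\bar\phi$. The relevant supersymmetry variations are
\begin{equation}
 \delta_\ep\phi^i=\tfrac1{\sqrt2}\,\bar\ep P_L\chi^i~,\qquad
 \delta_\ep P_L\chi^i=\tfrac1{\sqrt2}\,
   P_L\big(\gamma^\mu D_\mu\phi^i-\overline{W_i}\big)\ep~.
\end{equation}
The condition $\hat\Delta\phi=0$ gives $b=0$ and $\hat ZP_L\chi=(a-iq)P_L\chi$.
Invariance of the scalar kinetic term gives $a^\dagger=-a$. The terms
proportional to $P_L\ep$ in $\hat\Delta P_L\chi=0$ give
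\begin{equation}
 \hat Z\,\overline{W_i}=\sum_j(a-2iq)_{ij}\overline{W_j}~.
\end{equation}
The complex conjugate of this equation is $\partial_i(vW)=2iqW_i$, which proves
Eq.~(\ref{criterion}).

For sufficiency we use standard two-derivative supergravity~\cite{FVP}. It
exists for any gauge-invariant K\"ahler potential and any superpotential
transforming as $\delta_tW=i\kappa^2\xi(t)W$, and $\xi(t)$ is then the FI
coefficient of the generator $t$. Write $k=-a\phi_0+k_0$, with $k_0\in\ker a$
and $\phi_0\perp\ker a$. The function
\begin{equation}
 K=|\phi-\phi_0|^2-{\rm Re}\,\big[(k_0^\dagger\phi)^2\big]/|k_0|^2~,
\end{equation}
with the last term omitted if $k_0=0$, gives the canonical metric and is
invariant under both $G$ and $v$.

If $q\neq0$, we shift $W$ to remove the constant in Eq.~(\ref{criterion}) and
gauge the generators $t+\kappa^2\xi(t)v/2q$. If $q=0$, write $vW=if$. Since
$v(0)\ne0$, there is a $G$-invariant holomorphic function $\Phi$ near the origin
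with $v\Phi=i$. It is obtained by integrating from the hyperplane orthogonal to
$k$. We gauge the generators $t+\kappa\xi(t)v$ and take
\begin{equation}
 W_\kappa=e^{\kappa\Phi}\big(W-f\Phi+f/\kappa\big)=W+f/\kappa+O(\kappa)~.
\end{equation}
In each case the superpotential has charge $\kappa^2\xi(t)$. The undifferentiated
superpotential enters the action only through $\kappa^2W_\kappa$ and
$\kappa^2|W_\kappa|^2$. The term $f/\kappa$ therefore produces no negative powers
of $\kappa$. It contributes a constant at $\kappa=0$, and a gravitino mass of
order $\kappa$. Expanding about flat space gives a coupling of the given rigid
theory, and Result~II is proved.

\subsection{Two explicit examples}

Take $G=U(1)$ with $\xi\neq0$, and chiral fields $\Phi_\pm,\Phi_0$ of charges
$\pm1,0$. The superpotential
\begin{equation}
 W=y_1\Phi_0\Phi_+\Phi_-+y_2\Phi_0^3
\end{equation}
defines the toy model of Ref.~\cite{DT}. It satisfies Eq.~(\ref{criterion}) with
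$q=1$ and $a=2i/3$. By Result~I, every coupling of this model has an exact
global symmetry. In the linear formalism this symmetry appears to be
local~\cite{DT}, but its gauge field is auxiliary and carries no photon. Once the
two-form is dualized and the auxiliary fields are eliminated, the symmetry is
global, in agreement with the equivalence of Refs.~\cite{FGKV,KS2}.

Now take instead
\begin{equation}
 W=\tfrac12\mu_0\Phi_0^2+\mu_1\Phi_+\Phi_-+y\,\Phi_0\Phi_+\Phi_-~,\qquad
 \mu_0\mu_1y\ne0~.
\end{equation}
The origin is stationary. Gauge invariance forces
$a=i\,{\rm diag}(a_+,a_-,a_0)$, with $k$ along $\Phi_0$. The term linear in
$\Phi_0$ in Eq.~(\ref{criterion}) gives $k=0$. The other terms give
\begin{equation}
 a_0=q~,\qquad a_++a_-=2q~,\qquad a_0+a_++a_-=2q~,
\end{equation}
so $q=0$. {\it With this field content, the model has no coupling to
supergravity, whatever Planck-suppressed interactions are added.} If one free
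massless chiral multiplet is included, its shift symmetry satisfies
Eq.~(\ref{criterion}), and we recover the mechanism of Ref.~\cite{KS2}.

\subsection{Can the proof be evaded?}

The new FI terms of Refs.~\cite{CFTV,Kuz2} give $\langle D\rangle\neq0$ with a
neutral gravitino. However, they contain goldstino interactions which survive at
$\kappa=0$, so they describe a different rigid theory. Whenever such a model is
a coupling in our sense with $(S,C)=N$, Eq.~(\ref{charge}) with $M=Z=0$ shows
that the coefficient in Eq.~(\ref{xi}) vanishes. It is this coefficient, and not
$\langle D\rangle$, which fixes the gravitino charge. This agrees with the
observation of Ref.~\cite{CFT} that the standard FI term contains a
goldstino-photon coupling which signals the gauging of the $R$-symmetry.

The symmetry-breaking operators of Ref.~\cite{FKL} which are compatible with a
rigid limit contain powers of a charged field with exponent proportional to
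$\kappa^2\xi$. Their expansion in $\kappa$ contains logarithms of that field.
They can be made differentiable any finite number of times at the origin, but
they have no Taylor series there. Result~I shows that some such feature is
unavoidable. No power-series operator can play their role, even with
non-linearly deformed gauge transformations.

Finally, the quantized FI terms of Refs.~\cite{Seiberg,Distler} have
$\xi\sim M_P^2$ at fixed matter charges. They are not of the form
(\ref{master}), and our results say nothing about them.

\section{Discussion}

We have studied the coupling of FI terms to supergravity without choosing an
off-shell formalism. Our conclusions are as follows.
\begin{itemize}
\item Unless the photon eats a Goldstone boson at order $1/M_P$, the rigid theory
must have a continuous $R$-symmetry. The gravitino then has charge $\xi/2M_P^2$
and no mass of order $1/M_P$.
\item If the gauge group acts faithfully, the rigid $U(1)$ charge generates a
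global symmetry to all orders in $1/M_P$, in either case.
\item For renormalizable theories with a stationary symmetric point, the
existence of a coupling reduces to the finite linear problem in
Eq.~(\ref{criterion}).
\end{itemize}

We close with two comments. First, these results are consistent with the
formalism-dependence of the supercurrent multiplet found in Ref.~\cite{DT}. A
current multiplet describes the coupling at first order in $1/M_P$, where the
vertex $\bar\psi_\mu\cS^\mu$ is always available. The obstruction arises at
second order and depends only on Eq.~(\ref{xi}). There $\xi$ enters through the
equation of motion for $D$, even if it appears nowhere explicitly in the
multiplet.

Second, our statements concern formal expansions in integer powers of $1/M_P$
about a stationary point where the $U(1)$ is unbroken. We have not addressed
convergence, anomalies, or effects beyond all orders. In case~(B), for example,
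exponentials of the Goldstone field can be used to dress charged operators and
break $N$, but such terms have no expansion in $\kappa$. Within the class of
theories studied here, any quantum-gravitational breaking of the global symmetry
must likewise be invisible in the local classical expansion.

\begin{thebibliography}{99}
\bibitem{FI} P.~Fayet and J.~Iliopoulos, Phys.\ Lett.\ B {\bf 51} (1974) 461.
\bibitem{Freedman} D.~Z.~Freedman, Phys.\ Rev.\ D {\bf 15} (1977) 1173.
\bibitem{BFNS} R.~Barbieri, S.~Ferrara, D.~V.~Nanopoulos and K.~S.~Stelle,
 Phys.\ Lett.\ B {\bf 113} (1982) 219.
\bibitem{FGKV} S.~Ferrara, L.~Girardello, T.~Kugo and A.~Van Proeyen,
 Nucl.\ Phys.\ B {\bf 223} (1983) 191.
\bibitem{KS1} Z.~Komargodski and N.~Seiberg, ``Comments on the Fayet-Iliopoulos
 term in field theory and supergravity,'' arXiv:0904.1159.
\bibitem{DT} K.~R.~Dienes and B.~Thomas, ``On the inconsistency of
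 Fayet-Iliopoulos terms in supergravity theories,'' arXiv:0911.0677.
\bibitem{Kuz} S.~M.~Kuzenko, ``The Fayet-Iliopoulos term and nonlinear
 self-duality,'' arXiv:0911.5190.
\bibitem{KS2} Z.~Komargodski and N.~Seiberg, ``Comments on supercurrent
 multiplets, supersymmetric field theories and supergravity,'' arXiv:1002.2228.
\bibitem{Butter} D.~Butter, ``Conserved supercurrents and Fayet-Iliopoulos terms
 in supergravity,'' arXiv:1003.0249.
\bibitem{DS} T.~T.~Dumitrescu and N.~Seiberg, ``Supercurrents and brane currents
 in diverse dimensions,'' arXiv:1106.0031.
\bibitem{ADH} D.~Arnold, J.-P.~Derendinger and J.~Hartong, ``On supercurrent
 superfields and Fayet-Iliopoulos terms in $N=1$ gauge theories,''
 arXiv:1208.1648.
\bibitem{DSW} M.~Dine, N.~Seiberg and E.~Witten, Nucl.\ Phys.\ B {\bf 289}
 (1987) 589.
\bibitem{Seiberg} N.~Seiberg, ``Modifying the sum over topological sectors and
 constraints on supergravity,'' arXiv:1005.0002.
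\bibitem{Distler} J.~Distler and E.~Sharpe, ``Quantization of Fayet-Iliopoulos
 parameters in supergravity,'' arXiv:1008.0419.
\bibitem{CFTV} N.~Cribiori, F.~Farakos, M.~Tournoy and A.~Van Proeyen,
 ``Fayet-Iliopoulos terms in supergravity without gauged R-symmetry,''
 arXiv:1712.08601.
\bibitem{Kuz2} S.~M.~Kuzenko, ``Taking a vector supermultiplet apart: Alternative
 Fayet-Iliopoulos-type terms,'' arXiv:1801.04794.
\bibitem{FKL} F.~Farakos, A.~Kehagias and N.~Liatsos, ``On global symmetries and
 Fayet-Iliopoulos terms,'' arXiv:2404.12799.
\bibitem{BH} G.~Barnich and M.~Henneaux, Phys.\ Lett.\ B {\bf 311} (1993) 123,
 hep-th/9304057.
\bibitem{Brandt} F.~Brandt, ``Local BRST cohomology in minimal $D=4$, $N=1$
 supergravity,'' hep-th/9609192.
\bibitem{BE} N.~Boulanger and M.~Esole, ``A note on the uniqueness of $D=4$ $N=1$
 supergravity,'' gr-qc/0110072.
\bibitem{BJT} N.~Boulanger, B.~Julia and L.~Traina, ``Uniqueness of ${\cal N}=2$
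 and $3$ pure supergravities in 4D,'' arXiv:1802.02966.
\bibitem{GK} T.~Gherghetta and W.~Ke, ``Supergravity from the bottom up,''
 arXiv:2507.12538.
\bibitem{Trott} T.~Trott, ``Supersymmetry, supergravity and the consistency of
 on-shell massive superamplitudes,'' arXiv:2608.04080.
\bibitem{FVP} D.~Z.~Freedman and A.~Van Proeyen, {\it Supergravity}
 (Cambridge University Press, 2012).
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology in
 gauge theories,'' hep-th/0002245; ``Local BRST cohomology in the antifield
 formalism: I. General theorems,'' hep-th/9405109.
\bibitem{PA} J.~Pohjanpelto and S.~C.~Anco, ``Generalized symmetries of massless
 free fields on Minkowski space,'' arXiv:0801.1892.
\bibitem{PS} C.~Peskine and L.~Szpiro, ``Dimension projective finie et
 cohomologie locale,'' Publ.\ Math.\ IH\'ES {\bf 42} (1973) 47.
\bibitem{CFT} N.~Cribiori, F.~Farakos and M.~Tournoy, ``Supersymmetric
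 Born-Infeld actions and new Fayet-Iliopoulos terms,'' arXiv:1811.08424.
\end{thebibliography}

\end{document}
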